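\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of additive hardness for generalized Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\ex(G,T,\cF)$ for the largest number of copies of $T$ that an $\cF$-free subgraph of $G$ can have. Alon and Shikhelman conjectured that this number is NP-hard to approximate within $v(G)^{v(T)-\varepsilon}$ unless some member of $\cF$ lies in a blow-up of $T$. Chen, He, Li, Ma and Xie recently proved the conjecture for bipartite $T$ and for complete multipartite $T$. We give a short proof of both results by a single reduction from \textsc{Max $r$-Cut}. The reduction works whenever every member of $\cF$ has larger chromatic number than $T$, which also answers a question of those authors. Apart from the hardness of \textsc{Max $r$-Cut}, it uses only Erd\H{o}s's 1964 bound for complete partite hypergraphs.
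\end{abstract}

\section{Introduction}\label{sec:intro}

How hard is it to delete edges from a graph optimally so that it acquires a given property? Yannakakis~\cite{Yan} asked for hardness results that cover whole classes of properties at once. Alon, Shapira and Sudakov~\cite{AlSS} obtained such a result for the property of being \emph{$\cF$-free}, that is, of having no subgraph isomorphic to a member of $\cF$. If $\cF$ has no bipartite member, then the least number of deletions needed in an $n$-vertex graph is NP-hard to approximate within $n^{2-\varepsilon}$, for every $\varepsilon>0$. Alon and Shikhelman~\cite{AlSh16,AlSh22} went on to count the surviving copies of a graph $T$ in place of the surviving edges.

\begin{definition}
{\rm For graphs $G,T$ and a family $\cF$, let $\ex(G,T,\cF)$ be the largest number of copies of $T$ in an $\cF$-free subgraph of $G$. Let $\ex'(G,T,\cF)$ be the same maximum taken over spanning subgraphs only.}
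\end{definition}

The two parameters can differ only if a member of $\cF$ has an isolated vertex. In what follows $T$, $\cF$ and $\varepsilon$ are fixed, and $\cF$ may be infinite. If a member of $\cF$ is contained in a blow-up of $T$, then $\ex(G,T,\cF)=O(n^{v(T)-\varepsilon})$ for some $\varepsilon>0$, so approximation is trivial~\cite{AlSh22}. This was conjectured to be the only easy case.

\begin{conjecture}[\cite{AlSh22}]\label{conj}
Suppose that $T$ has an edge, $\cF$ is nonempty, and no blow-up of $T$ contains a member of $\cF$. Then for each $\varepsilon>0$ it is NP-hard to approximate $\ex(G,T,\cF)$ within $v(G)^{v(T)-\varepsilon}$.
\end{conjecture}

The theorem of~\cite{AlSS} is the case $T=K_2$, and~\cite{AlSh22} treats instances of the form $\ex(G,K_m,\{K_k\})$. Gishboliner, Levanzov and Shapira~\cite{GiLS} proved the conjecture when $T$ is a clique and $\cF$ is finite. The work closest to ours is that of Chen, He, Li, Ma and Xie~\cite{CHLMX}, who allow arbitrary families and handle both $\ex$ and $\ex'$. They proved the conjecture when $T$ is bipartite, when $T$ is complete multipartite, and when $\chi(F)\ge\chi(T)+2$ for all $F\in\cF$ \cite[Theorems~1.5--1.7]{CHLMX}. Each of these three cases has its own construction. All three start from the hard instances of large minimum degree in~\cite{AlSS}, and so depend on the main hardness argument of that paper. In their concluding remarks, Chen et al.\ ask whether $\chi(T)+2$ can be lowered to $\chi(T)+1$.

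We prove the following theorem, which answers that question and contains all three cases.

\begin{theorem}\label{thm:main}
Let $T$ be a graph with at least one edge, let $\cF$ be a nonempty family with $\chi(F)>\chi(T)$ for every $F\in\cF$, and let $\varepsilon>0$. Then each of $\ex(G,T,\cF)$ and $\ex'(G,T,\cF)$ is NP-hard to approximate within an additive error of $v(G)^{v(T)-\varepsilon}$.
\end{theorem}

If $T$ contains a clique on $\chi(T)$ vertices, then every graph $F$ with $\chi(F)\le\chi(T)$ lies in a blow-up of $T$. For such $T$, the hypothesis of Conjecture~\ref{conj} therefore implies that of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:main}
Conjecture~\ref{conj} holds, for both $\ex$ and $\ex'$, whenever the chromatic number of $T$ equals its clique number. In particular, it holds for all bipartite graphs and all complete multipartite graphs $T$.
\end{corollary}

Our proof uses one construction for every $T$, and it starts from an arbitrary instance of \textsc{Max $r$-Cut}. It needs no result of~\cite{AlSS}, and none of the iterated leaf additions and quotient graphs with which~\cite{CHLMX} handles bipartite $T$.

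Two of its ingredients come from earlier work. Joining the input to a large complete multipartite graph is the device used for cliques in~\cite{AlSh22}. Taking a polynomial blow-up, sampling from its clusters so as to avoid large cliques, and recovering the maximum cut by rounding is the scheme of~\cite{CHLMX}. Lemma~\ref{le:blowup} below is a variant of their random-transversal argument. The new ingredient is a gadget that forces all color classes to have the same size.

Section~\ref{sec:sketch} fixes notation and outlines the argument, and Section~\ref{sec:pre} collects the tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclu} discusses what remains open.

\section{Terminology and proof sketch}\label{sec:sketch}

Fix $T$, $\cF$ and $\varepsilon$ as in Theorem~\ref{thm:main}, and put
\[
t=v(T),\qquad r=\min_{F\in\cF}\chi(F)-1,\qquad [r]=\{1,\dots,r\}.
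\]
Thus $r\ge\chi(T)\ge2$, and every $r$-colorable graph is $\cF$-free. Implicit constants depend only on $T$ and $\cF$. Let $\cut_r(G)$ be the largest number of edges in an $r$-colorable subgraph of $G$.

A \emph{homomorphism} is a map between vertex sets that sends edges to edges, and an \emph{embedding} is an injective homomorphism. All homomorphisms in this paper have domain $T$. Each copy of $T$ is the image of exactly $\alpha$ embeddings, where $\alpha$ is the number of automorphisms of $T$.

A \emph{blow-up} of a graph $Z$ replaces each vertex by an independent set, called its \emph{cluster}, and each edge by a complete bipartite graph. We write $Z(t)$ for the blow-up whose clusters have size $t$. An embedding into a blow-up of $Z$ \emph{lies over} the homomorphism into $Z$ that records which cluster each vertex goes to.

Suppose that the vertices of $Z$ carry positive integer weights $w$. Give each homomorphism $\varphi\colon T\to Z$ the weight $w(\varphi)=\prod_{x\in V(T)}w(\varphi(x))$. At least one and at most $t^t$ embeddings into $Z(t)$ lie over $\varphi$, and we divide $w(\varphi)$ equally among them. The weight of an embedding then depends only on the weights of the clusters it uses and on which vertices of $T$ share a cluster. For a spanning subgraph $H$ of $Z(t)$, define
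\[
\val(H)=\text{the total weight of all embeddings of $T$ into $H$}.
\]
In particular, every spanning subgraph $Z'$ of $Z$ satisfies
\begin{equation}\label{eq:val}
\val(Z'(t))=\sum_{\varphi\colon T\to Z'}w(\varphi).
\end{equation}

\subsection{Proof sketch}

Give the vertices of the input graph $G$ weight $1$, and join them to a heavy $r$-clique, the \emph{hub}. In a $K_{r+1}$-free subgraph that keeps the hub, each light vertex must give up one hub vertex, and so it chooses a color. An edge of $G$ can be kept only if its ends choose different colors.

This does not yet encode $\cut_r(G)$. A homomorphism may also pass through two nonadjacent light vertices, so the count depends on the sizes of the color classes. For example, if $T$ is a large star, it is best to give all light vertices the same color.

We remove this dependence by symmetry. We place each vertex of $G$ in its own light $r$-clique, and we attach further heavy vertices that make the edges of this clique too valuable to delete. Each such clique must then use every color exactly once. Apart from the edges of $G$, all colorings of this kind give isomorphic graphs. The optimum is therefore a computable constant plus a multiple of $\cut_r(G)$, up to a small error. A blow-up then turns the weights into ordinary vertices and $K_{r+1}$-freeness into $\cF$-freeness.

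\section{Preliminaries}\label{sec:pre}

We rely on two classical results. The first is the NP-hardness of computing $\cut_r(G)$ for each fixed $r\ge2$. For $r=2$ this is \textsc{Simple Max Cut}~\cite{GaJS}. For $r\ge3$, we have $\cut_r(G)=e(G)$ exactly when $G$ is $r$-colorable, and this is NP-hard to decide (see~\cite{GaJS} for $r=3$, and join a clique for larger $r$).

The second is a theorem of Erd\H{o}s~\cite{Erd}. For fixed $k,s\ge2$, a $k$-uniform hypergraph on $N$ vertices that contains no complete $k$-partite hypergraph with parts of size $s$ has $O_{k,s}(N^{k-1/s^{k-1}})$ edges. We use it through the following consequence, a special case of \cite[Proposition~2.1]{AlSh16}.

\begin{lemma}\label{le:cliques}
There is a constant $\eta\in(0,1]$ such that every $\cF$-free graph on at most $N$ vertices contains $O(N^{r+1-\eta})$ copies of $K_{r+1}$.
\end{lemma}

\begin{proof}
Choose $F\in\cF$ with $\chi(F)=r+1$, and let $s=v(F)$. Consider the hypergraph formed by the $(r+1)$-cliques of the graph. A complete $(r+1)$-partite subhypergraph with parts of size $s$ would give a copy of $F$. So Erd\H{o}s's theorem applies with $\eta=s^{-r}$.
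\end{proof}

The next observation supplies all the embeddings that we need.

\begin{lemma}\label{le:embed}
Suppose that a graph contains a complete $r$-partite subgraph with parts $C_1,\dots,C_r$ of size $t$. Let $yy'$ be an edge and let $i\ne j$. Suppose that $y$ is joined to every part other than $C_i$, and $y'$ to every part other than $C_j$. Then some embedding of $T$ uses the edge $yy'$ and sends the other $t-2$ vertices into $C_1\cup\dots\cup C_r$.
\end{lemma}

\begin{proof}
Take an edge $xx'$ of $T$. Since $\chi(T)\le r$, there is a proper coloring of $T$ with colors in $[r]$ that gives $x$ color $i$ and $x'$ color $j$. Send $x$ to $y$ and $x'$ to $y'$. Send each remaining vertex of color $\ell$ to an unused vertex of $C_\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G$ be a graph with $n$ vertices and at least one edge, and let $z=\cut_r(G)$.

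\subsection{The weighted graph}

Put $q=4\bigl(tr(2n+1)\bigr)^t$ and $A=q^t$. The weighted graph $Z$ has $r(2n+1)$ vertices and is built as follows.
\begin{enumerate}
\item[(1)] Take a clique of \emph{hub} vertices $h_1,\dots,h_r$, each of weight $A$.
\item[(2)] For each $v\in V(G)$, take a \emph{gadget} consisting of a clique of \emph{light} vertices $v_1,\dots,v_r$ of weight $1$ and a clique of \emph{ballast} vertices $v'_1,\dots,v'_r$ of weight $qA$. Join $v_i$ to $v'_j$ whenever $i\ne j$.
\item[(3)] Join every light vertex to every hub vertex.
\item[(4)] For each $uv\in E(G)$, add the \emph{input edge} $u_1v_1$.
\end{enumerate}
Hub and ballast vertices are called \emph{heavy}. Let $Y=Z(t)$. The vertices and edges of $Y$ inherit these names from $Z$.

A \emph{coloring} is a map $g$ from the light vertices of $Y$ to $[r]$. Let $Y_g$ be obtained from $Y$ by deleting all edges from each light vertex $y$ to the cluster of $h_{g(y)}$, and all edges between light vertices of the same color.

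Call $g$ \emph{rainbow} if, for every $v\in V(G)$, it is constant on each of the clusters of $v_1,\dots,v_r$ and gives these clusters distinct colors. In that case we write $g(v_i)$ for the color of the cluster of $v_i$, and $Y_g=Z_g(t)$ for a spanning subgraph $Z_g$ of $Z$. The graph $Z_g$ keeps every edge inside a gadget. It is $r$-colorable: give $h_i$ the color $i$, and give $v_i$ and $v_i'$ the color $g(v_i)$. Let $m(g)$ be the number of input edges of $Z_g$. The colors $g(v_1)$ can be prescribed freely, so the maximum of $m(g)$ over rainbow colorings is $z$.

The \emph{order} of a homomorphism into $Z$, or of an embedding into $Y$, is the number of vertices of $T$ that it sends to light vertices. We sort these maps into five \emph{types}:
\begin{center}
\begin{tabular}{c|c|c|c|c}
I & II & III & IV & V\\ \hline
order $0$ & order $1$ & order $2$, avoids the hub & order $2$, meets the hub & order $\ge3$
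\end{tabular}
\end{center}

\begin{lemma}\label{le:scale}
Every embedding into $Y$ weighs at least four times as much as all embeddings of later types together.
\end{lemma}

\begin{proof}
A homomorphism of order $j$ that sends $b$ vertices to ballast vertices has weight $A^{t-j}q^b$, where $0\le b\le t-j$. This is at least $A^{t-j}$, whereas a homomorphism of larger order weighs at most $(qA)^{t-j-1}\le A^{t-j}/q$. Also $b=t-2$ in type III and $b\le t-3$ in type IV. Hence passing from a homomorphism $\varphi$ to one of a later type divides the weight by at least $q$. The later types therefore have total weight at most $v(Z)^tw(\varphi)/q=w(\varphi)/(4t^t)$. An embedding over $\varphi$ weighs at least $w(\varphi)/t^t$.
\end{proof}

\begin{lemma}\label{le:count}
One can compute in polynomial time integers $L\ge0$ and $S\ge1$ such that every rainbow coloring $g$ satisfies
\[
L+S\,m(g)\le\val(Y_g)\le L+S\,m(g)+S/4.
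\]
\end{lemma}

\begin{proof}
By~\eqref{eq:val}, we must sum the weights of the homomorphisms into $Z_g$. Delete the input edges of $Z_g$, and in each gadget rename $v_i,v'_i$ as $v_{g(v_i)},v'_{g(v_i)}$. The resulting weighted graph is the same for every rainbow $g$. So the homomorphisms of order at most $2$ that use no input edge have a total weight $L$ that does not depend on $g$.

A homomorphism of order at most $2$ that uses an input edge $u_1v_1$ sends one vertex to $u_1$, one to $v_1$, and the rest to heavy vertices. Let $S$ be the total weight of these homomorphisms for one input edge $u_1v_1$ of $Z_g$. It is determined by the weighted subgraph of $Z_g$ induced by $u_1$, $v_1$ and the heavy vertices. As $g(u_1)\ne g(v_1)$, permuting the hub vertices and the gadgets shows that $S$ depends neither on $g$ nor on the edge.

Lemma~\ref{le:embed}, applied to the hub clusters of $Y_g$, shows that at least one homomorphism contributes to $S$. Hence $S\ge1$, and by Lemma~\ref{le:scale} the homomorphisms of type V weigh at most $S/4$ in total. Both $L$ and $S$ can be found by listing all $v(Z)^t$ maps from $V(T)$ to $V(Z)$.
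\end{proof}

\subsection{Rainbow colorings are optimal}

Let $M$ be the maximum of $\val(Y_g)$ over rainbow colorings $g$. Lemma~\ref{le:count} gives
\begin{equation}\label{eq:M}
L+Sz\le M\le L+Sz+S/4.
\end{equation}

\begin{lemma}\label{le:rigid}
Every $K_{r+1}$-free spanning subgraph $H$ of $Y$ satisfies $\val(H)\le M$.
\end{lemma}

\begin{proof}
Fix a rainbow coloring $f$ with $m(f)=z$. We may assume that $\val(H)\ge\val(Y_f)$, and it suffices to show that $H\subseteq Y_g$ for some rainbow $g$. We compare $H$ with $Y_f$ type by type. Lemma~\ref{le:scale} gives the following rule.
\begin{quote}
$(*)$ If no earlier type contributes more to $\val(H)$ than to $\val(Y_f)$, then the current type cannot contribute less to $\val(H)$ by as much as the weight of an embedding of that type.
\end{quote}

\emph{Type I.} Every embedding of this type lies in $Y_f$, so type I contributes no more to $H$ than to $Y_f$. By Lemma~\ref{le:embed}, each edge between two hub clusters is used by an embedding of type I. By $(*)$, all these edges belong to $H$.

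\emph{Type II.} Since $H$ is $K_{r+1}$-free, each light vertex $y$ has no $H$-neighbor in some hub cluster. Choose such a cluster and let $g(y)$ be its index. An embedding of type II uses no edge between light vertices, so if it lies in $H$ then it lies in $Y_g$. By the symmetry of the hub, the total weight of the type II embeddings into $Y_g$ that pass through a given light vertex $y$ does not depend on the coloring $g$. Thus type II contributes equally to $Y_g$ and $Y_f$, and no more to $H$.

By Lemma~\ref{le:embed}, each edge of $Y_g$ from a light vertex to a hub cluster is used by a type II embedding into $Y_g$. By $(*)$, all these edges belong to $H$. Two light vertices of the same color now have a $K_{r-1}$ in their common $H$-neighborhood, so they are not adjacent in $H$. Hence $H\subseteq Y_g$, and it remains to show that $g$ is rainbow.

\emph{Type III.} Every embedding of this type that uses no input edge lies in $Y_f$. Each of the others uses exactly one input edge and sends the remaining $t-2$ vertices to ballast vertices. It therefore lies in $Y_f$ whenever its input edge does. By symmetry, all input edges of $Y$ carry the same total weight of type III embeddings.

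The graph $Y_f$ has exactly $t^2z$ input edges, and $H$ has at most $t^2z$. To see the latter, pick one vertex uniformly and independently from the cluster of each $v_1$. The input edges of $H$ between the picked vertices form a subgraph of $G$ that is properly colored by $g$, so there are at most $z$ of them. Each input edge of $H$ is picked with probability $t^{-2}$, and the bound follows.

Thus both the type III embeddings that use an input edge and those that do not contribute no more to $H$ than to $Y_f$. Apply Lemma~\ref{le:embed} to the ballast clusters of a vertex $v$. It shows that each edge between the clusters of $v_i$ and $v_j$ is used by a type III embedding that uses no input edge. By $(*)$, all these edges belong to $H$.

So every choice of one vertex from each of the clusters of $v_1,\dots,v_r$ is a clique of $H$, and receives all $r$ colors. Changing one chosen vertex at a time shows that $g$ is constant on each cluster. Hence $g$ is rainbow.
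\end{proof}

\subsection{Blow-up and random sampling}

Let $W$ be the total weight of the vertices of $Z$, and let $B\ge t$ be an integer. Let $X$ be the blow-up of $Z$ in which the cluster of each vertex $a$ has size $Bw(a)$. Thus $v(X)=WB$.

\begin{lemma}\label{le:blowup}
With $\eta$ as in Lemma~\ref{le:cliques},
\[
M-t^2W^{t-1}B^{-1}\le\frac{\alpha}{B^t}\ex'(X,T,\cF)\le\frac{\alpha}{B^t}\ex(X,T,\cF)\le M+O\bigl(W^{t+r+1}B^{-\eta}\bigr).
\]
\end{lemma}

\begin{proof}
Choose a rainbow $g$ with $\val(Y_g)=M$. The blow-up of $Z_g$ inside $X$ is spanning and $r$-colorable, and hence $\cF$-free. By~\eqref{eq:val} it admits exactly $B^tM$ homomorphisms from $T$. At most $t^2(WB)^{t-1}$ of them fail to be injective. This proves the first inequality, and the second is immediate.

For the third, let $J$ be an $\cF$-free subgraph of $X$. By Lemma~\ref{le:cliques}, $J$ has $O((WB)^{r+1-\eta})$ copies of $K_{r+1}$. Add the missing vertices of $X$ to $J$ as isolated vertices. This creates no copy of $K_{r+1}$ and destroys no copy of $T$. Choose a uniformly random $t$-subset of each cluster of $X$, independently. Let $H$ be the subgraph of $J$ induced by the chosen vertices, viewed as a spanning subgraph of $Y$.

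A copy of $K_{r+1}$ in $J$ meets $r+1$ different clusters, so it is chosen with probability at most $(t/B)^{r+1}$. Hence $H$ contains $K_{r+1}$ with probability $O(W^{r+1}B^{-\eta})$. We always have $\val(H)\le W^t$, so Lemma~\ref{le:rigid} gives
\[
\mathbb{E}[\val(H)]\le M+O\bigl(W^{t+r+1}B^{-\eta}\bigr).
\]

For $\varphi\colon T\to Z$, let $p_\varphi$ be the proportion of the embeddings into $X$ over $\varphi$ that lie in $J$. By symmetry, a uniformly random embedding over $\varphi$ into the random sample is a uniformly random embedding over $\varphi$ into $X$. Therefore $\mathbb{E}[\val(H)]=\sum_\varphi w(\varphi)p_\varphi$. At most $B^tw(\varphi)$ embeddings into $X$ lie over $\varphi$. So $J$ admits at most $B^t\,\mathbb{E}[\val(H)]$ embeddings of $T$, and the third inequality follows.
\end{proof}

\subsection{Finishing the proof}

Fix an integer $\beta$ with $\beta\min(\eta,\varepsilon)\ge t+r+2$, and take $B=W^\beta$. We have $W\ge\max(n,t)$, and $W$ is polynomial in $n$. So $B\ge t$, and $X$ can be constructed in polynomial time.

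Suppose that $R$ approximates $\ex(X,T,\cF)$ or $\ex'(X,T,\cF)$ within $v(X)^{t-\varepsilon}\le W^tB^{t-\varepsilon}$. By Lemma~\ref{le:blowup} and the choice of $\beta$, we have $\alpha R/B^t=M+O(1/n)$. Since $S\ge1$, it follows from~\eqref{eq:M} that
\[
\left|\frac{\alpha R/B^t-L}{S}-z\right|\le\frac14+O\Bigl(\frac1n\Bigr).
\]
Adding isolated vertices to $G$ does not change $z$, so we may assume that $n$ is large enough for the right-hand side to be less than $1/2$. Rounding then recovers $z=\cut_r(G)$ from $R$ in polynomial time. As $\cut_r$ is NP-hard to compute, Theorem~\ref{thm:main} follows. \qed

\section{Concluding remarks}\label{sec:conclu}

The proof uses $\cF$ in only two ways: $r$-colorable graphs are $\cF$-free, and one member of $\cF$ is $(r+1)$-colorable. Infinite families therefore need no extra work. In particular, taking $T=K_2$ gives an elementary proof of the hardness theorem of~\cite{AlSS} for arbitrary families. For finite families, an elementary proof was found in~\cite{GiLS}.

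Theorem~\ref{thm:main} also contains \cite[Theorem~5.1]{CHLMX}, and it shows that the edge-contraction hypothesis there is unnecessary. It says nothing when some $F\in\cF$ has $\chi(F)\le\chi(T)$, because $r$-colorable graphs then contain no copy of $T$. Some pairs in that range, such as $\cF=\{K_k\}$ with $T$ being $K_k$-free, are handled by a supplementary result of Chen et al.\ \cite[Theorem~5.2]{CHLMX}, which we do not reprove. As far as we know, Conjecture~\ref{conj} remains open in general in that range.

\begin{thebibliography}{9}

\bibitem{AlSS}
N.~Alon, A.~Shapira and B.~Sudakov, Additive approximation for edge-deletion problems, \emph{Ann. of Math.} 170 (2009), 371--411.

\bibitem{AlSh16}
N.~Alon and C.~Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{AlSh22}
N.~Alon and C.~Shikhelman, Additive approximation of generalized Tur\'an questions, \emph{Algorithmica} 84 (2022), 464--481.

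\bibitem{CHLMX}
Y.~Chen, J.~He, X.~Li, J.~Ma and T.~Xie, NP-hardness of additive approximation for generalized Tur\'an problems, arXiv:2610.16358, 2026.

\bibitem{Erd}
P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{GaJS}
M.~R. Garey, D.~S. Johnson and L.~Stockmeyer, Some simplified NP-complete graph problems, \emph{Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{GiLS}
L.~Gishboliner, Y.~Levanzov and A.~Shapira, NP-hardness of generalized-Tur\'an graph modification problems, arXiv:2610.30654, 2026.

\bibitem{Yan}
M.~Yannakakis, Edge-deletion problems, \emph{SIAM J. Comput.} 10 (1981), 297--309.

\end{thebibliography}

\end{document}
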